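\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof}\ \ }

\begin{document}

\title{Tournament forests and pattern avoiding matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many edges can be added to a transitive tournament before a fixed tournament $H$ must appear?
Shapira and Yuster proved that a bound of $n(\log n)^{O(1)}$ for all tournament forests $H$ is
equivalent to the Pach-Tardos conjecture on acyclic $0/1$ matrices. We give a short, self-contained
proof of their theorem. In each direction the main step is to add one isolated edge to a forest:
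\begin{itemize}
\item To pass from a tournament to a matrix, we add a single $1$ in a corner of the matrix.
This replaces a recursion over intervals.
\item To pass from a matrix to a tournament, we add a single back edge in the middle of the tournament.
This replaces a construction with many copies of the matrix, a median argument, and the
K\H{o}v\'ari-S\'os-Tur\'an Theorem. A $k\times k$ matrix now needs only $4k-1$ vertices.
\end{itemize}
\end{abstract}

\section{Introduction}

A Tur\'an-type problem asks how dense a structure can be if it avoids a fixed substructure.
For graphs and digraphs, a forbidden copy may be placed in any way we like. For matrices, it has to respect
the order of the rows and of the columns. Shapira and Yuster \cite{SY} discovered that a central problem of the
ordered kind is equivalent to an unordered problem about tournaments. The purpose of this note is to give a
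simpler proof of this equivalence.

\subsection{Adding edges to a transitive tournament}

Let $T_n$ be the tournament on $\{1,\ldots,n\}$ with $x\to y$ for all $x<y$. To {\em add an edge} to $T_n$ is to
insert $y\to x$ for some $x<y$, while keeping $x\to y$. For a tournament $H$, we write $t(T_n,H)$ for the least $t$
such that $H$ is a subgraph of every digraph obtained by adding at least $t$ edges to $T_n$.
A set of vertices of a tournament is {\em transitive} if it spans no directed cycle.

\begin{definition}[Tournament Forest \cite{SY}]\label{d:forest}
A {\em tournament forest} is a tournament whose vertices can be split into transitive sets $L$ and $R$
in such a way that the edges directed from $R$ to $L$, viewed as undirected edges, form a forest.
\end{definition}

Every other tournament has $t(T_n,H)=\Omega(n^{1+c})$ for some $c>0$ \cite{SY}. This suggested the following
conjecture. Here and below, $n(\log n)^{O(1)}$ denotes an upper bound whose constants depend on the forbidden
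object, and logarithms are to base $2$.

\begin{conj}[Shapira-Yuster \cite{SY}]\label{c:SY}
Every tournament forest $H$ satisfies $t(T_n,H)=n(\log n)^{O(1)}$.
\end{conj}

\subsection{The equivalence with the Pach-Tardos Conjecture}

All our matrices have $0/1$ entries. A matrix $A$ {\em contains} an $a\times b$ matrix $M$ if there are rows
$x_1<\cdots<x_a$ and columns $y_1<\cdots<y_b$ such that $M(i,j)=1$ implies $A(x_i,y_j)=1$. We write $\ex(n,M)$
for the least $m$ such that all $n\times n$ matrices with at least $m$ ones contain $M$. The systematic study of
this function goes back to F\"uredi and Hajnal \cite{FH}. The {\em graph} of $M$ has a vertex for each row and
each column, and joins row $i$ to column $j$ when $M(i,j)=1$. We call $M$ a {\em forest} if this graph is a forest.

\begin{conj}[Pach-Tardos \cite{PT}]\label{c:PT}
Every square forest matrix $M$ satisfies $\ex(n,M)=n(\log n)^{O(1)}$.
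\end{conj}

The theorem we reprove is \cite[Theorem 1]{SY}.

\begin{theorem}[Shapira-Yuster \cite{SY}]\label{t:equiv}
Conjecture \ref{c:SY} holds if and only if Conjecture \ref{c:PT} holds.
\end{theorem}

Pettie and Tardos \cite{PeT} have since disproved Conjecture \ref{c:PT}, and it is through Theorem \ref{t:equiv}
that they disprove Conjecture \ref{c:SY}. Our proof makes no use of their result. Like the original proof, it
gives unconditional inequalities between the two extremal functions (Lemmas \ref{l:easy} and \ref{l:hard}),
so it applies to other growth rates as well.

\subsection{The old proof and the new one}

To deduce Conjecture \ref{c:SY} from Conjecture \ref{c:PT}, one needs a copy of a matrix, among the added edges,
in which all the rows precede all the columns. In \cite{SY} this is achieved by halving the vertex set recursively
until two intervals with many added edges between them are found. This costs a factor of $\log n$, as does the
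comparison of ordered graphs with matrices in \cite{PT}. We instead enlarge the matrix by a $1$ in a new
bottom left corner, after which {\em every} copy has the required property. This is an elementary observation
about ordered graphs, which may well be folklore.

The converse is the harder direction, because a copy of a tournament need not respect the order of the host.
Shapira and Yuster encode a $k\times k$ matrix $M$ by a tournament, and combine $p$ copies of this tournament
into one (their choice of $p$, which is not optimized, exceeds $k^k$). Either some copy is embedded in the
intended order, or a median argument yields a dense submatrix, to which they apply the
K\H{o}v\'ari-S\'os-Tur\'an Theorem \cite{KST}.

We keep their encoding of matrices by digraphs, but use one copy of $M$, and argue with $2$-colorings in place
of orderings. We complete $M$ to a tree and insert a non-transitive set between its rows and its columns.
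Any partition into two transitive sets must then color the tree properly, and a tree has only two proper
$2$-colorings. One of them gives a copy of $M$ and the other gives a $k\times k$ block of ones.
The fact that forces the coloring to be proper is known. In the language of Klingelhoefer and Newman \cite{KN},
the edges of our tree are {\em heavy arcs}, and such arcs are never monochromatic. They use this in a coloring
algorithm, and trace the idea to earlier work on $2$-colorable hypergraphs. We include its two-line proof.

\subsection{Two consequences}

Gishboliner and Li \cite{GL} recently proved that $\ex(n,M)\le n^{1+O(1/\log\log n)}$ for every forest matrix $M$.
By Lemma \ref{l:easy}, or by the reduction in \cite{SY}, the same bound holds for $t(T_n,H)$ whenever $H$ is a
tournament forest. In the other direction, our construction gives a small counterexample to Conjecture \ref{c:SY}.

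\begin{corollary}\label{c:small}
There is a tournament forest $H$ on $15$ vertices with
$$
t(T_{2n},H)\ge n2^{\sqrt{\log n}-O(\log\log n)}\;.
$$
\end{corollary}

\subsection{Paper organization}

Section \ref{sec:proof} contains the two reductions and the proof of Theorem \ref{t:equiv}, none of which relies on
any cited result. Corollary \ref{c:small} is derived at the end of that section.

\section{The two reductions}\label{sec:proof}

We first bound the tournament problem by the matrix problem.

\begin{lemma}\label{l:easy}
For every tournament forest $H$ there is a square forest matrix $P$ such that, for all $n$,
$$
t(T_n,H)\le \ex(n,P)\;.
$$
\end{lemma}

\Proof
Let $L=\{\ell_1,\ldots,\ell_a\}$ and $R=\{r_1,\ldots,r_b\}$ be as in Definition \ref{d:forest}, numbered so that
the edges inside each set go from lower to higher indices. Put $k=\max\{a,b\}$. The matrix $P$ has rows
$1,\ldots,k+1$ and columns $0,\ldots,k$. It has a $1$ in position $(i,j)$ for each edge $r_j\to\ell_i$ of $H$,
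one more $1$ in position $(k+1,0)$, and zeros elsewhere. The extra $1$ is alone in its row and in its column,
so $P$ is a forest.

Add at least $\ex(n,P)$ edges to $T_n$, and let $A$ be the $n\times n$ matrix with $A(x,y)=1$ exactly when the edge
$y\to x$ was added. Then $A$ contains $P$, say in rows $x_1<\cdots<x_{k+1}$ and columns $y_0<\cdots<y_k$.
All the ones of $A$ lie above the diagonal, and $A(x_{k+1},y_0)=1$. Hence
$$
x_1<\cdots<x_{k+1}<y_0<\cdots<y_k\;.
$$
Send $\ell_i$ to $x_i$ and $r_j$ to $y_j$. Each edge $r_j\to\ell_i$ of $H$ goes to an added edge, since
$A(x_i,y_j)=1$. Every other edge of $H$ goes to an edge of $T_n$. We have thus found a copy of $H$.
\qed

\medskip

For the converse, we describe a tournament by listing its vertices and naming its {\em back edges},
which point from a later vertex of the list to an earlier one. All other pairs are directed forward.

\begin{lemma}\label{l:hard}
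For every $k\times k$ forest matrix $M$ with $k\ge2$ there is a tournament forest $H$ on $4k-1$ vertices
such that, for all $n$,
$$
\ex(n,M)\le t(T_{2n},H)\;.
$$
\end{lemma}

\Proof
Every forest in $K_{k,k}$ extends to a spanning tree, and changing zeros of $M$ to ones cannot decrease
$\ex(n,M)$. So we may assume that the graph of $M$ is a tree. Let $H$ have the vertices
$$
\underbrace{\ell_1,\ldots,\ell_k}_{L}\;,\quad
\underbrace{z_1,\ldots,z_{2k-1}}_{Z}\;,\quad
\underbrace{r_1,\ldots,r_k}_{R}\;.
$$
Its back edges are the {\em tree edges} $r_j\to\ell_i$, one for each entry $M(i,j)=1$, and the one extra edge
$z_{2k-1}\to z_1$. These edges form a forest. If we cut the list just after $z_1$, then they all cross the cut.
Hence both sides are transitive, and $H$ is a tournament forest.

Let $A$ be an $n\times n$ matrix with at least $t(T_{2n},H)$ ones. We must show that $A$ contains $M$.
Index the rows of $A$ by $X=\{1,\ldots,n\}$ and its columns by $Y=\{n+1,\ldots,2n\}$, and call these sets the
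{\em halves}. Add to $T_{2n}$ the edge $y\to x$ for each entry $A(x,y)=1$. In the resulting digraph, the edges from
$Y$ to $X$ correspond exactly to the ones of $A$. Inside a half, every edge points from a smaller vertex to a
larger one, so neither half spans a directed triangle. By the choice of $A$, this digraph contains a copy of $H$,
which we identify with $H$.

We claim that every tree edge has its ends in different halves. Indeed, $Z$ contains the triangle
$z_1\to z_2\to z_{2k-1}\to z_1$, so it meets both halves. If a tree edge $r\to\ell$ were inside one half, then any
$z\in Z$ in that half would complete a triangle $\ell\to z\to r\to\ell$ there, which is impossible.
As the tree is connected, it follows that $L$ lies in one half and $R$ lies in the other.

Suppose that $L\subseteq X$ and $R\subseteq Y$. The edges inside $L$ and inside $R$ give $\ell_1<\cdots<\ell_k$ and
$r_1<\cdots<r_k$. The tree edges give $A(\ell_i,r_j)=1$ whenever $M(i,j)=1$. So $A$ contains $M$.

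Suppose instead that $L\subseteq Y$ and $R\subseteq X$. Since $|Z|=2k-1$, some $k$ vertices of $Z$ lie in the same
half. If they lie in $X$, then every vertex of $L$ points to all of them. If they lie in $Y$, then they all point to
every vertex of $R$. Either way, there are $k$ vertices of $Y$ that all point to the same $k$ vertices of $X$.
So $A$ has a $k\times k$ submatrix of ones, and again $A$ contains $M$.
\qed

\medskip

\Proof {\bf (of Theorem \ref{t:equiv}):}
If Conjecture \ref{c:PT} holds and $H$ is a tournament forest, then Lemma \ref{l:easy} gives
$t(T_n,H)\le\ex(n,P)=n(\log n)^{O(1)}$. If Conjecture \ref{c:SY} holds and $M$ is a $k\times k$ forest matrix with
$k\ge2$, then Lemma \ref{l:hard} gives $\ex(n,M)\le t(T_{2n},H)=n(\log n)^{O(1)}$. For $k=1$ we have $\ex(n,M)\le1$.
\qed

\medskip

\Proof {\bf (of Corollary \ref{c:small}):}
Pettie and Tardos \cite{PeT} constructed $n\times n$ matrices with at least $n2^{\sqrt{\log n}-O(\log\log n)}$ ones
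that do not contain the forest
$$
S_0=\left[\begin{array}{cccc}1&0&1&0\\ 1&0&0&1\\ 0&1&0&1\end{array}\right].
$$
Append a zero row to $S_0$ to obtain a $4\times4$ forest $M$. A matrix that does not contain $S_0$ does not
contain $M$, so the corollary follows from Lemma \ref{l:hard} with $k=4$.
\qed

\end{document}
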